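\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}[1]{\mathord{\lVert #1 \rVert}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\graph}{graph}

\begin{document}

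\title[Graphical Brakke flows are strong solutions]{A short proof that graphical Brakke flows are strong solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motegi proved that if $f$ and $\nabla f$ are continuous, and the graphs of $f(\cdot,t)$ have $L^2$ mean curvature and an $L^2$ velocity in the sense of Brakke or of $L^2$-flows, then $\partial_t f$ and $\nabla^2 f$ are locally in $L^2$ and the velocity is the usual one.
We give a simpler, self-contained proof in every dimension and codimension.
The time derivative comes from a single non-negative test function, the vertical distance to a graph that follows the given one with a small lag.
This step does not use the curvature.
The Hessian bound is reduced to the strongly monotone case by taking variations perpendicular to a fixed tangent plane.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

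The mean curvature flow with forcing term $u$ moves $k$-dimensional surfaces in $\R^n$ with normal velocity
\begin{equation}
    \label{eq:motion_law}
    v = h + u^\perp,
\end{equation}
where $h$ is the mean curvature vector and $u^\perp$ is the normal part of $u$.
Brakke's weak formulation \cite{Bra78} allows for singularities.
The surfaces become varifolds $V_t$, and $v$ is regarded as their velocity when
\begin{equation}
    \label{eq:Brakke}
    \int \phi(\cdot,t) \,d\wt{V_t}\,\bigg|_{t=t_1}^{t_2} \leq \int_{t_1}^{t_2}\int \bigl(\partial_t \phi + \nabla\phi \cdot v - \phi\, h \cdot v\bigr) \,d\wt{V_t}\,dt
\end{equation}
for all $t_1 < t_2$ and all non-negative, compactly supported $C^1$ functions $\phi$.

Under a subcritical integrability condition on $u$, such a flow is a $C^{1,\zeta}$ graph wherever it is weakly close to a plane of multiplicity one.
This is due to Kasai and Tonegawa \cite{KT14}; see also \cite{ST24a, DPGS24}.
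Because \eqref{eq:Brakke} is an inequality, a further argument is needed to show that the graph function $f$ solves \eqref{eq:motion_law} as a PDE.
For H\"older continuous $u$, this was done in \cite{Ton14, ST24a}.
Mori, Tomimatsu, and Tonegawa \cite{MTT23} treated $u \in L^{p,q}$ for hypersurfaces, assuming that $\partial_t f$ is a Radon measure.
The related results of \cite{ST24b, Tas26} identify $v$ with the velocity of an enclosed region, once that region is known to have finite perimeter in space-time.
The general case was settled by Motegi \cite{Mot25}, whose main theorem contains the following statement.

\begin{introthm}[Motegi]
    \label{thm:intro}
    Let $\Omega \subset \R^k$ be open, let $I$ be an open interval, and let $f \colon \Omega \times I \to \R^{n-k}$ be continuous together with its spatial gradient.
    If the graphs of $f(\cdot,t)$ satisfy \eqref{eq:Brakke} with a normal vector field $v$, and $h$ and $v$ are locally square integrable in space-time, then $\partial_t f, \nabla^2 f \in L^2_\loc(\Omega \times I)$ and $v$ is the usual normal velocity of the graphs.
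\end{introthm}

We give a simpler proof of the full version of this result, Theorem \ref{thm:main} below, which also covers the $L^2$-flows of Mugnai and R\"oger \cite{MR08}.
The only earlier proof known to us is that of \cite{Mot25}.
It first derives the Hessian bound from the Legendre--Hadamard condition for the mean curvature system.
It then represents the defect in \eqref{eq:Brakke} by a measure and obtains evolution identities for the area element $J$ and for $fJ$.
These are extended to Sobolev test functions, and $\partial_t f$ is recovered by a mollified quotient rule, which requires $\nabla J \in L^2_\loc$ and hence the Hessian bound.
The proof below has no defect measure, no evolution identities and no quotient rule, and its two halves are independent.

The idea is to compare the graph of $f$ with a graph that pursues it.
Given a smooth function $G$ and a small $\tau > 0$, let $F$ solve the ordinary differential equation
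\begin{equation*}
    \partial_t F = G + \frac{f - F}{\tau}.
\end{equation*}
We test with the vertical distance $\abs{y - F(x,t)}$.
It is uniformly small on the graph of $f$, so the velocity inequality holds for it with a vanishing error.
Since $\partial_t F - G$ points in the direction of $f - F$, differentiating this distance in time produces the term $-\abs{\partial_t F - G}$, which has a good sign.
The outcome is that, as $\tau \to 0$, the function $\partial_t F$ is at least as close to $G$ in a weighted $L^1$ norm as the expected value $b$ of $\partial_t f$ is.
Taking $G$ close to $b$ gives $\partial_t f = b$.
The area element is only a weight here, and it is never differentiated.
For the Hessian, we use variations perpendicular to one fixed tangent plane.
Near the point of tangency they give a strongly monotone system, so neither the Legendre--Hadamard condition nor G{\aa}rding's inequality is needed.

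Several of these devices are borrowed.
Testing with a truncated distance to a regularized graph is the idea of \cite{MTT23}, where the distance is signed and the regularization is a standard mollification.
For $G = 0$, the function $F$ is the time regularization of Landes \cite{Lan81}, and exploiting the sign of $(f-F) \cdot \partial_t F$ is its customary use.
Obtaining an $L^1$ comparison from an absolute value is in the spirit of Kru\v{z}kov \cite{Kru70}.
A comparison with an arbitrary smooth velocity, followed by a density argument, appears for a different purpose in \cite{DGS26}.
Variations perpendicular to a fixed plane are familiar from Allard's tilt-excess estimate \cite{All72, Sim83}, and the difference quotient method is Nirenberg's \cite{Nir55}.
What we add is the way these are combined.

Section \ref{sec:preliminaries} fixes the notation and states the theorem in full, and Section \ref{sec:proof} proves it.
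Section \ref{sec:forcing} records the resulting PDE for Brakke flows with forcing term.

\section{Preliminaries and main results}
\label{sec:preliminaries}

\subsection{Basic notation}
\label{subsec:notation}

Let $1 \leq k < n$ and $m \coloneqq n-k$.
Points of $\R^n$ are written as $(x,y) \in \R^k \times \R^m$, and $e_1,\dots,e_k$ is the standard basis of $\R^k$.
We fix an open set $\Omega \subset \R^k$ and an open interval $I$, and put $U \coloneqq \Omega \times \R^m$.
The symbol $\nabla$ refers to the space variables only.
Matrices carry the inner product $Z \cdot W \coloneqq \operatorname{tr}(Z^\ast W)$ and the associated norm.
For $Z \in \R^{m \times k}$, we set $g(Z) \coloneqq \id_{\R^k} + Z^\ast Z$.

For a fixed $l \in \{1,\dots,k\}$ and $s \neq 0$, let $D_s\beta(x) \coloneqq (\beta(x + se_l) - \beta(x))/s$.
We use three elementary facts about these difference quotients (see \cite[Section 7.11]{GT83}).
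First, $\int \alpha \cdot D_{-s}\beta = -\int D_s\alpha \cdot \beta$ for compactly supported $\beta$.
Second, $\norm{D_s\beta}_{L^2} \leq \norm{\nabla\beta}_{L^2}$ for $\beta \in C^1_c(\R^k)$.
Third, if $D_s\beta$ stays bounded in $L^2$ on an open set as $s \to 0$, then $\partial_l\beta \in L^2$ on that set.

\subsection{Varifolds}
\label{subsec:varifolds}

We only need varifolds associated with graphs; the general theory can be found in \cite{All72, Sim83}.
Let $f \colon \Omega \times I \to \R^m$ and $\nabla f$ be continuous, and let $V_t \coloneqq \abs{\graph f(\cdot,t)}$ be the unit density varifold in $U$ carried by the graph.
Write
\begin{equation*}
    (g^{ij}) \coloneqq g(\nabla f)^{-1}, \qquad J \coloneqq \sqrt{\det g(\nabla f)} \geq 1, \qquad d\mu \coloneqq d\wt{V_t}\,dt.
\end{equation*}
By the area formula, the weight measure and the first variation of $V_t$ are given by
\begin{align}
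    \label{eq:area}
    \int_U \phi \,d\wt{V_t} &= \int_\Omega \phi(x,f(x,t))\, J \,dx, \\
    \label{eq:first_variation}
    \delta V_t(X) &= \int_\Omega \sum_{i,j=1}^k g^{ij}\, \partial_i\bigl[X(x,f(x,t))\bigr] \cdot (e_j,\partial_j f)\, J \,dx
\end{align}
for $\phi \in L^1(\wt{V_t})$ and $X \in C^1_c(U;\R^n)$.
If $V_t$ has locally bounded first variation and $\wt{\delta V_t} \ll \wt{V_t}$, its generalized mean curvature $h = h(V_t,\cdot)$ is defined by $\delta V_t(X) = -\int X \cdot h \,d\wt{V_t}$.

\subsection{Generalized notion of normal velocity}
\label{subsec:velocity}

\begin{definition}
    \label{def:velocity}
    Assume that $h(V_t,\cdot)$ exists for a.e.\ $t \in I$ and that $h \in L^2_\loc(\mu;\R^n)$.
    We call $v \in L^2_\loc(\mu;\R^n)$ a generalized normal velocity if it is $\mu$-a.e.\ perpendicular to the graphs and \eqref{eq:Brakke} holds for all $t_1 < t_2$ in $I$ and all $\phi \in C^1_c(U \times I;[0,\infty))$.
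    If $u \in L^2_\loc(\mu;\R^n)$ and $h + u^\perp$ is a generalized normal velocity, we call $\{V_t\}_{t \in I}$ a Brakke flow with forcing term $u$.
\end{definition}

\subsection{Main results}
\label{subsec:main}

The next statement is \cite[Theorem 2.3]{Mot25}, with the last hypothesis in a one-sided form.

\begin{theorem}
    \label{thm:main}
    Let $f \colon \Omega \times I \to \R^m$ satisfy the following:
    \begin{enumerate}[label=(\arabic*)]
        \item \label{itm:f} $f$ is continuous.
        \item \label{itm:grad} $f(\cdot,t)$ is differentiable for every $t \in I$, and $\nabla f$ is continuous on $\Omega \times I$.
    \end{enumerate}
    Define $V_t$ and $\mu$ as in Section \ref{subsec:varifolds}, let $v \in L^2_\loc(\mu;\R^n)$, and assume also the following:
    \begin{enumerate}[label=(\arabic*), start=3]
        \item \label{itm:variation} $V_t$ has locally bounded first variation with $\wt{\delta V_t} \ll \wt{V_t}$ for a.e.\ $t \in I$.
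        \item \label{itm:curvature} $\int_{\tilde{I}}\int_{\tilde{U}} \abs{h(V_t,\cdot)}^2 \,d\wt{V_t}\,dt < \infty$ whenever $\tilde{U} \subset\subset U$ and $\tilde{I} \subset\subset I$.
        \item \label{itm:velocity} For every compact set $S \subset U \times I$, there is a constant $C_S$ such that
        \begin{equation}
            \label{eq:velocity}
            \int \bigl(\partial_t\phi + \nabla\phi \cdot v\bigr) \,d\mu \geq -C_S \sup\phi
        \end{equation}
        for all $\phi \in C^1_c(U \times I;[0,\infty))$ with $\spt\phi \subset S$.
    \end{enumerate}
    Then the weak derivatives $\partial_t f$ and $\nabla^2 f$ exist and belong to $L^2_\loc(\Omega \times I)$.
    Moreover, writing $v(x,f(x,t),t) = (w(x,t),z(x,t)) \in \R^k \times \R^m$, we have
    \begin{equation}
        \label{eq:identity}
        \partial_t f = z - (\nabla f)w \qquad \text{a.e.\ in } \Omega \times I.
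    \end{equation}
\end{theorem}

\begin{remark}
    \label{rem:hypothesis}
    In \cite{Mot25}, the graph is taken over an arbitrary $k$-plane, which a rotation turns into $\R^k \times \{0\}$.
    The last hypothesis there is the $L^2$-flow condition: locally, the absolute value of the integral in \eqref{eq:velocity} is at most $C\sup\abs{\phi}$ for test functions of any sign.
    This contains \ref{itm:velocity}.
    A generalized normal velocity also satisfies \ref{itm:velocity}, with $C_S = \int_S \abs{h}\abs{v} \,d\mu$.
    To see this, use \eqref{eq:Brakke} with $t_1$ before and $t_2$ after the support of $\phi$.
\end{remark}

\begin{remark}
    \label{rem:normal}
    By \eqref{eq:identity}, the vector $v - (0,\partial_t f) = (w,(\nabla f)w)$ is tangent to the graph.
    Thus $v^\perp$ equals $(0,\partial_t f)^\perp$, the usual normal velocity.
    Together with Remark \ref{rem:hypothesis}, this shows that Theorem \ref{thm:main} implies Theorem \ref{thm:intro}.
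\end{remark}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We begin with the spatial derivatives.

\begin{lemma}
    \label{lem:Hessian}
    If \ref{itm:f}--\ref{itm:curvature} hold, then $\nabla^2 f \in L^2_\loc(\Omega \times I)$.
\end{lemma}

\begin{proof}
    Fix $(x_0,t_0) \in \Omega \times I$ and set $P \coloneqq \nabla f(x_0,t_0)$.
    Let $t$ be as in \ref{itm:variation}, and let $(h_1,h_2) \in \R^k \times \R^m$ be the value of $h(V_t,\cdot)$ at $(x,f(x,t))$.
    For $\varphi \in C^1_c(\Omega;\R^m)$, insert the field $X(x,y) \coloneqq (-P^\ast\varphi(x),\varphi(x))$, cut off away from the graph, into \eqref{eq:first_variation}.
    Since $\partial_i X \cdot (e_j,\partial_j f) = \partial_i\varphi \cdot (\partial_j f - Pe_j)$, we get
    \begin{equation}
        \label{eq:system}
        \int_\Omega A(\nabla f) \cdot \nabla\varphi \,dx = -\int_\Omega H \cdot \varphi \,dx,
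    \end{equation}
    where
    \begin{equation*}
        A(Z) \coloneqq \sqrt{\det g(Z)}\,(Z-P)\,g(Z)^{-1}, \qquad H \coloneqq J(h_2 - Ph_1).
    \end{equation*}
    Because the factor $Z - P$ vanishes at $P$, the derivative of $A$ at $P$ is $W \mapsto \sqrt{\det g(P)}\,Wg(P)^{-1}$, which is positive definite.
    As $A$ is smooth, there are a ball $\mathcal{B}$ centered at $P$ and constants $\lambda,\Lambda > 0$ such that, for all $Z,W \in \mathcal{B}$,
    \begin{equation}
        \label{eq:monotone}
        (A(Z)-A(W)) \cdot (Z-W) \geq \lambda\abs{Z-W}^2, \qquad \abs{A(Z)-A(W)} \leq \Lambda\abs{Z-W}.
    \end{equation}

    Write $B_\rho \coloneqq B_\rho(x_0)$ and $I_\rho \coloneqq (t_0-\rho,t_0+\rho)$.
    Choose $\rho > 0$ so that $B_{3\rho} \times I_\rho \subset\subset \Omega \times I$ and $\nabla f \in \mathcal{B}$ on this set, and take $\zeta \in C^1_c(B_{2\rho};[0,1])$ with $\zeta = 1$ on $B_\rho$.
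    For $0 < \abs{s} < \rho$ and a.e.\ $t \in I_\rho$, the choice $\varphi = D_{-s}(\zeta^2 D_s f)$ in \eqref{eq:system} gives
    \begin{equation*}
        \int D_s\bigl(A(\nabla f)\bigr) \cdot \bigl(\zeta^2 D_s\nabla f + 2\zeta D_s f \otimes \nabla\zeta\bigr) \,dx = \int H \cdot D_{-s}(\zeta^2 D_s f) \,dx.
    \end{equation*}
    Put $E \coloneqq \norm{\zeta D_s\nabla f(\cdot,t)}_{L^2}$.
    Since $\nabla f \in \mathcal{B}$, we have $\norm{2D_s f \otimes \nabla\zeta}_{L^2} \leq M$ with $M$ independent of $s$ and $t$.
    By \eqref{eq:monotone}, the left-hand side is at least $\lambda E^2 - \Lambda EM$, while the right-hand side is at most $\norm{H(\cdot,t)}_{L^2(B_{3\rho})}(E+M)$.
    Young's inequality yields
    \begin{equation*}
        \int_{B_\rho} \abs{D_s\nabla f}^2 \,dx \leq E^2 \leq C\biggl(1 + \int_{B_{3\rho}} \abs{H}^2 \,dx\biggr)
    \end{equation*}
    with $C$ independent of $s$ and $t$.
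    The right-hand side is integrable over $I_\rho$ by \ref{itm:curvature} and \eqref{eq:area}.
    Hence $D_s\nabla f$ is bounded in $L^2(B_\rho \times I_\rho)$ for each direction $e_l$, and $\nabla^2 f \in L^2(B_\rho \times I_\rho)$.
\end{proof}

The time derivative is treated without using Lemma \ref{lem:Hessian}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
    By \eqref{eq:area}, the function $b \coloneqq z - (\nabla f)w$ lies in $L^2_\loc(\Omega \times I)$.
    So it remains to show that $\partial_t f = b$ in the sense of distributions.
    Fix $\psi \in C^\infty_c(\Omega \times I;\R^m)$, choose $\eta \in C^1_c(\Omega \times I)$ with $\eta \geq \abs{\psi}$, and put $K \coloneqq \spt\eta$.
    Let $G \in C^\infty_c(\R^k \times \R;\R^m)$ be arbitrary.
    All integrals with respect to $dx\,dt$ below are over $K$.

    We first construct the pursuing graph.
    Let $\bar{f}$ be the product of $f$ with a function in $C^\infty_c(\Omega \times I)$ that equals $1$ near $K$, extended by zero.
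    For $\tau > 0$, define $F = F_\tau$ by
    \begin{equation*}
        F(x,t) \coloneqq \frac{1}{\tau}\int_{-\infty}^t e^{(s-t)/\tau}(\bar{f} + \tau G)(x,s) \,ds = \int_0^\infty e^{-s}(\bar{f} + \tau G)(x,t-\tau s) \,ds.
    \end{equation*}
    The first expression shows that $F$ is $C^1$ in $(x,t)$ and that
    \begin{equation}
        \label{eq:ODE}
        f - F = \tau(\partial_t F - G) \qquad \text{on } K.
    \end{equation}
    Since $\bar{f}$ and $\nabla\bar{f}$ are bounded and uniformly continuous, the second shows that $F \to f$ and $\nabla F \to \nabla f$ uniformly on $K$ as $\tau \to 0$.
    In particular, $r \coloneqq \tau^2 + \sup_K\abs{f-F}$ tends to $0$.

    Next we define the test function.
    Take $\chi \in C^1_c(\R^m;[0,1])$ with $\chi(p) = 1$ for $\abs{p} \leq 1$ and $\chi(p) = 0$ for $\abs{p} \geq 2$, and set
    \begin{equation*}
        \theta(p) \coloneqq \chi(p/r)\sqrt{\abs{p}^2 + \tau^4}, \qquad \phi(x,y,t) \coloneqq \eta(x,t)\,\theta(y - F(x,t)).
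    \end{equation*}
    Then $0 \leq \theta \leq 3r$.
    For small $\tau$, the $C^1$ function $\phi$ is supported in the fixed compact set $S \coloneqq \{(x,y,t) : (x,t) \in K,\ \abs{y - f(x,t)} \leq 1\}$.
    Hence \ref{itm:velocity} gives
    \begin{equation}
        \label{eq:lower}
        \int \bigl(\partial_t\phi + \nabla\phi \cdot v\bigr) \,d\mu \geq -3rC_S\sup\eta.
    \end{equation}
    If $\abs{p} < r$, then $\abs{\nabla\theta(p)} \leq 1$ and $\nabla\theta(p) \cdot p = \abs{p}^2/\sqrt{\abs{p}^2+\tau^4} \geq \abs{p} - \tau^2$.
    Taking $p = f - F$ and using \eqref{eq:ODE}, we find on $K$ that
    \begin{equation*}
        \abs{\nabla\theta(f-F)} \leq 1, \qquad \nabla\theta(f-F) \cdot (\partial_t F - G) \geq \abs{\partial_t F - G} - \tau.
    \end{equation*}
    Therefore, at the point $(x,f(x,t),t)$ with $(x,t) \in K$,
    \begin{align*}
        \partial_t\phi + \nabla\phi \cdot v
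        &= \theta(f-F)(\partial_t\eta + \nabla\eta \cdot w) + \eta\,\nabla\theta(f-F) \cdot \bigl(z - (\nabla F)w - \partial_t F\bigr) \\
        &\leq 3r\abs{\partial_t\eta + \nabla\eta \cdot w} + \eta\bigl(\abs{z - (\nabla F)w - G} - \abs{\partial_t F - G} + \tau\bigr).
    \end{align*}
    Integrate this against $J\,dx\,dt$, use \eqref{eq:area} and \eqref{eq:lower}, and let $\tau \to 0$.
    Since $r \to 0$ and $z - (\nabla F)w \to b$ in $L^1(K)$, we obtain
    \begin{equation}
        \label{eq:key}
        \limsup_{\tau \to 0} \int \eta\,\abs{\partial_t F - G}\,J \,dx\,dt \leq \int \eta\,\abs{b - G}\,J \,dx\,dt.
    \end{equation}

    Finally, $\abs{\psi} \leq \eta J$, so integration by parts, the triangle inequality and \eqref{eq:key} give
    \begin{equation*}
        \abs*{\int (f \cdot \partial_t\psi + b \cdot \psi) \,dx\,dt}
        = \lim_{\tau \to 0}\, \abs*{\int (b - \partial_t F) \cdot \psi \,dx\,dt}
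        \leq 2\int \eta\,\abs{b - G}\,J \,dx\,dt.
    \end{equation*}
    The left-hand side does not depend on $G$.
    Letting $G \to b$ in $L^1(K)$ shows that it vanishes, which proves \eqref{eq:identity}.
\end{proof}

\begin{remark}
    The proof of \eqref{eq:identity} used neither \ref{itm:variation} nor \ref{itm:curvature}, and it used only the local integrability of $v$.
    So if \ref{itm:f}, \ref{itm:grad} and \ref{itm:velocity} hold with $v \in L^1_\loc(\mu;\R^n)$, then $\partial_t f \in L^1_\loc(\Omega \times I)$ and \eqref{eq:identity} holds, even when the graphs have no generalized mean curvature.
\end{remark}

\section{Regularity for Brakke flows with forcing term}
\label{sec:forcing}

For completeness, we recall from \cite[Section 4]{Mot25} how Theorem \ref{thm:main} turns \eqref{eq:motion_law} into a parabolic system.

\begin{corollary}
    \label{cor:PDE}
    Let $f$ satisfy \ref{itm:f} and \ref{itm:grad}, and suppose that its graphs form a Brakke flow with forcing term $u$.
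    Write $u(x,f(x,t),t) = (u_1,u_2) \in \R^k \times \R^m$.
    Then $\partial_t f, \nabla^2 f \in L^2_\loc(\Omega \times I)$ and
    \begin{equation}
        \label{eq:PDE}
        \partial_t f = \sum_{i,j=1}^k g^{ij}\partial_{ij}f + u_2 - (\nabla f)u_1 \qquad \text{a.e.\ in } \Omega \times I.
    \end{equation}
\end{corollary}

\begin{proof}
    By Remark \ref{rem:hypothesis}, Theorem \ref{thm:main} applies with $v = h + u^\perp$.
    The linear map $N(\xi_1,\xi_2) \coloneqq \xi_2 - (\nabla f)\xi_1$ annihilates the tangent vectors $(e_j,\partial_j f)$, so \eqref{eq:identity} reads $\partial_t f = Nh + Nu$.
    For a.e.\ $t$ we have $f(\cdot,t) \in C^1 \cap W^{2,2}_\loc$, and an integration by parts in \eqref{eq:first_variation} gives $Jh = \sum_{i,j}\partial_i\bigl(Jg^{ij}(e_j,\partial_j f)\bigr)$.
    Applying $N$ yields $Nh = \sum_{i,j}g^{ij}\partial_{ij}f$.
\end{proof}

Each component of \eqref{eq:PDE} can be read as a linear, locally uniformly parabolic equation with continuous coefficients.
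The $L^{p,q}$ and $C^{2,\alpha}$ estimates of \cite[Theorems 2.6 and 2.8]{Mot25} are deduced there from this equation by linear theory, and that deduction is unchanged.

\end{document}
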